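\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\mZ{{\mathbb Z}}
\def\mF{{\mathbb F}}
\def\mA{{\mathbb A}}
\def\mG{{\mathbb G}}
\def\mL{{\mathbb L}}
\def\CO{{\mathcal O}}
\def\CD{{\mathcal D}}
\def\CJ{{\mathcal J}}
\def\CK{{\mathcal K}}
\def\CL{{\mathcal L}}
\def\CM{{\mathcal M}}
\def\CR{{\mathcal R}}
\def\Spec{{\rm Spec}\,}
\def\Proj{{\rm Proj}\,}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Mat{{\rm Mat}}
\def\ol#1{\overline{#1}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}

\title{Resolution of wild quotients by elementary abelian groups in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We resolve the quotient of a smooth quasi-projective scheme over an excellent Dedekind ring by an elementary abelian $p$-group, when the tangent representations of the stabilisers are free. The dimension, the rank of the group and the residue characteristics are arbitrary.
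\end{abstract}

\section{Introduction}

This article establishes the following resolution theorem for wild quotient singularities.

Let $p$ be a prime and let $E$ be a finite elementary abelian $p$-group. Let $R$ be a field or an excellent Dedekind domain, for instance $\mZ$ or $\mZ_p$. Let $Z$ be a smooth quasi-projective $R$-scheme of constant relative dimension $\geq 1$, on which $E$ acts by $R$-automorphisms. Consider the condition

\begin{itemize}
\item[(F)] for every geometric point $z:\Spec\kappa\to Z$, with stabiliser $E_z$, the tangent space of $Z/R$ at $z$ is a free $\kappa[E_z]$-module.
\end{itemize}

Write $Z^\circ\subseteq Z$ for the open set where the stabilisers are trivial. It is dense if (F) holds.

\begin{theor}\label{main}
If {\rm (F)} holds, there is a projective birational morphism $\pi:Y\to Z/E$ with $Y$ regular. Moreover:
\begin{itemize}
\item[\rm (1)] If $R$ contains a root of $1+x+\dots+x^{p-1}$, then $\pi$ can be chosen to be an isomorphism over $Z^\circ/E$.
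\item[\rm (2)] If $p=0$ in $R$, one can arrange in addition that $Y$ is smooth over $R$ and that the complement of $Z^\circ/E$ in $Y$ is a relative simple normal crossings divisor.
\end{itemize}
\end{theor}

The main example is $Z=X^E$, where $X$ is any smooth quasi-projective $R$-scheme of constant positive relative dimension and $E$ permutes the factors by translation. A point with stabiliser $E_z$ is a function on $E/E_z$, and each coset contributes a free module to the tangent space. Taking $X=\mA^r_\mZ$, we find that the spectrum of
$$
\mZ[\,x_{i,e}\ :\ 1\leq i\leq r,\ e\in(\mZ/p)^n\,]^{(\mZ/p)^n},
$$
which has dimension $rp^n+1$, has a resolution of singularities for all $p$, $n$ and $r$. Taking $E=\mZ/p$, we obtain a resolution of the $p$-th cyclic power of $X$. Condition (F) also holds for the linear action attached to any non-zero finitely generated projective $R[E]$-module.

We now describe the proof. For a group of prime order, the quotient map is flat when the fixed scheme is a Cartier divisor; see \cite{KL} for normal schemes and \cite[Prop. 2.5]{Ro} for tame actions on possibly singular schemes. One would like to reach this situation by blowing up, divide by a subgroup, and repeat. There are two obstacles.

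The first is that the remaining group acts non-linearly on the partial quotient. We introduce a class of local models, slightly larger than the class of free representations, which is preserved both by a suitable weighted blow-up and by partial quotients. The main point is Proposition \ref{slice}. There we take some of the coordinate functions as independent variables, as in a hodograph transformation, and apply the Kummer--Artin--Schreier isogeny of \cite{SOS}.

The second obstacle is that the subgroup by which one can divide depends on the point and is not unique. We therefore never divide globally. We carry along an algebra of difference operators, which changes only by a Morita equivalence under a partial quotient, and we define the centres of the blow-ups in terms of this algebra. The process stops when only quotients by diagonalisable group schemes are left. Known results then finish the proof.

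In mixed characteristic, resolution is known up to dimension three by the work of Cossart and Piltant \cite{CP}. Tame quotient singularities can be resolved in every dimension (see \cite{ILO}, \cite{AT} and \cite{BR}). Wild quotients have been put forward as a test case for resolution (see \cite[\S\S 5--6]{Ya}). Over a field of characteristic $p$, Fan resolved $\mA^4/A_4$ for $p=2$ in \cite{Fan}, and weighted blow-ups were applied to linear actions of $\alpha_p$ by Posva, R\"osler and Yasuda \cite{PRY} and to linear actions of $\mZ/p$ by Fan and Li \cite{FL}. Our first blow-up is of the same kind as theirs.

Proofs of resolution for varieties in characteristic $p$ have recently been announced; see \cite{Hu}, \cite{Ti}, and the report \cite{JS}, which sketches the case of large characteristic and mentions a formalised proof in general. We have not checked these works and do not use them. Resolution over perfect fields would give the first assertion of Theorem \ref{main} when $R$ is such a field. It does not cover rings of mixed characteristic, nor the simultaneous resolution over a base in (2). To our knowledge the theorem is new in these cases. It does not settle the problem for all wild quotients: we use both condition (F) and the fact that $E$ is elementary abelian.

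Several of our tools are borrowed. The use of weighted blow-ups for resolution follows \cite{ATW}, and their presentation by torus actions is that of \cite{Wl}. The local operator algebras are crossed products by the Hopf orders of Larson \cite{La}. The passage from a quotient by $\mZ/p$ to a quotient by $\mu_p$ also appears in Totaro's article \cite{To}.

Section \ref{secrees} collects what we need on blow-ups and tame quotients. In section \ref{secmod} we define the local models and compute their partial quotients, and in section \ref{secblow} we compute their weighted blow-ups. Section \ref{secglob} contains the global induction. Theorem \ref{main} is proved in section \ref{secend}.

\section{Rees constructions and tame quotients}\label{secrees}

Apart from local schemes, all schemes are quasi-projective over $R$. Tori are split, and we describe their actions by gradings.

Let $\CO_W=I_0\supseteq I_1\supseteq\cdots$ be ideals on a scheme $W$ with $I_aI_b\subseteq I_{a+b}$. Suppose that the algebra
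$$
\CR:=\CO_W[v][\,I_kv^{-k}:k\geq1\,]\subseteq\CO_W[v^{\pm1}]
$$
is finitely generated. The {\it Rees construction} $W^+$ is the complement in $\Spec\CR$ of the common zero locus of the $I_kv^{-k}$, $k\geq1$. It carries an action of $\mG_m$ and its formation commutes with flat base change. Over the locus where $I_1=\CO_W$ it is $W\times\mG_m$.

Suppose that a torus $T$ acts on a $Z$-scheme $W$. We call $W$ {\it stable} if there is an invariant affine $Z$-morphism $W\to\ol W$ with the following properties: $\ol W$ is projective over $Z$; $\CO_{\ol W}$ is the part of degree $0$ of $\CO_W$; and, locally on $\ol W$, the degrees of the homogeneous units have finite index in the character group of $T$.

\begin{lemma}\label{stable}
If $W$ is stable and the $I_k$ are homogeneous, then $W^+$ is stable for $T\times\mG_m$.
\end{lemma}
\begin{proof}
Put $\ol{W^+}:=\Proj\bigoplus_k(I_k)_0$, where the index $0$ refers to the $T$-degree. This scheme is projective over $\ol W$. Locally on $\ol W$, any homogeneous element of $I_k$ has a power which is a homogeneous unit times an element of $T$-degree $0$. So $W^+$ is covered by the affine open sets where an element of $(I_k)_0v^{-k}$, $k\geq1$, is invertible. Their quotients are the standard charts of $\ol{W^+}$, and the inverted element supplies the additional unit.
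\end{proof}

A family of functions $u=(u_1,\dots,u_N)$ on a scheme $B$ is called {\it transversal} if $B$ is regular and the $u_i$ vanishing at any given point are part of a regular system of parameters there. A {\it monomial} is a monomial in the $u_i$. A {\it move}, applied to any scheme with a family $u$, is the Rees construction for the powers of an ideal $(u_i,u_j)$ with $i\ne j$. Calling the new variable $u_{N+1}$, we append it to the family and we replace $u_i,u_j$ by $u_i/u_{N+1},u_j/u_{N+1}$. Monomials remain monomials.

\begin{lemma}\label{moves}
{\rm (1)} Moves preserve transversality. They also preserve the property that $u:B\to\mA^N_R$ is \'etale.

{\rm (2)} Given finitely many pairs of monomials, there is a sequence of moves, depending only on their exponents, after which each pair is locally comparable for divisibility.
\end{lemma}
\begin{proof}
Near a point where $u_i=u_j=0$, the move adjoins variables $u_i',u_j',u_{N+1}$ subject to $u_i=u_i'u_{N+1}$ and $u_j=u_j'u_{N+1}$. This gives (1). It is enough to prove (2) for affine space. There a sequence of moves is a torus torsor over a sequence of blow-ups of toric strata of codimension two. Such blow-ups principalise monomial ideals, by the combinatorial algorithm of \cite{Go}.
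\end{proof}

We shall use the following known results at the end of the proof.

\begin{theor}\label{known}
\begin{itemize}
\item[\rm (1)] Let a torus act on a scheme $U$ with a transversal family $u$ of homogeneous functions. Let $U\to\ol U$ be an invariant affine morphism such that $\CO_{\ol U}$ is the part of degree $0$ of $\CO_U$. Suppose that it is a torsor over an open set $O\subseteq\ol U$ with dense preimage. Then there is a canonical projective birational morphism $\ol U'\to\ol U$, with $\ol U'$ log regular. It is an isomorphism over $O$, where the log structure is defined by the divisor $u_1\cdots u_N=0$.
\item[\rm (2)] Let a finite group $\Delta$ act generically freely on a log regular scheme $X$. Suppose that the order of each inertia group is prime to the residue characteristic. Then there is an equivariant projective birational morphism $X'\to X$ such that $X'/\Delta$ is log regular.
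\item[\rm (3)] A log regular scheme has a projective resolution by a log blow-up. This is an isomorphism where the log structure has rank $\leq1$.
\item[\rm (4)] Let $\mathcal X$ be a smooth stack of finite type over $R$, with finite inertia and linearly reductive stabilisers. Let $D$ be a relative simple normal crossings divisor on it, such that $\mathcal X\smallsetminus D$ is a scheme. Then the coarse space of $\mathcal X$ has a projective modification which is smooth over $R$, is an isomorphism over $\mathcal X\smallsetminus D$, and in which the complement of $\mathcal X\smallsetminus D$ is a relative simple normal crossings divisor.
\end{itemize}
\end{theor}
\begin{proof}
In (1), $\ol U'$ is the quotient of the torific blow-up of $U$; see \cite[Th. 4.6.5 and Th. 3.3.12]{AT}. Statement (2) is Gabber's modification theorem, see \cite[Exp. VIII, Th. 1.1 and Exp. VI, Th. 3.2]{ILO}. For (3), see \cite[\S5]{Ni}. For (4), see \cite[Th. B]{BR} and the remark on projectivity which follows it.
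\end{proof}

\section{The local models and their partial quotients}\label{secmod}

Until the last step of section \ref{secend}, we assume that $R$ contains a root $\zeta$ of $1+x+\dots+x^{p-1}$. Put $\lambda:=\zeta-1$. If $p=0$ in $R$, then $\lambda=0$. For $t\in\mF_p$, put $[t]:=1+\zeta+\dots+\zeta^{t-1}$. By the usual identities in the cyclotomic ring, $[t]-[t']$ is a unit for $t\neq t'$, and $p=\varepsilon\lambda^{p-1}$ for a unit $\varepsilon$ of that ring.

Let $B$ be an affine scheme with a transversal family $u$. Let $d$ be a monomial dividing $\lambda$, and write $\lambda=d\mu$. Define
$$
x*y:=x+y+\mu xy,\qquad \wp(x):=\prod_{t\in\mF_p}(x-d[t]).
$$
In the universal case, $d$ and $\mu$ are variables over the cyclotomic ring subject to $d\mu=\lambda$, and $\wp(x)=((1+\mu x)^p-1)/\mu^p$. By specialisation we always have
\begin{gather}
\wp(x*y)=\wp(x)+(1+\mu^p\wp(x))\,\wp(y),\label{wp1}\\
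\wp(x)\equiv x^p \pmod{d^{p-1}},\qquad \wp'(x)=\varepsilon d^{p-1}(1+\mu x)^{p-1}.\label{wp2}
\end{gather}

Choose a basis $e_1,\dots,e_n$ of $E$, with dual basis $t_1,\dots,t_n$. Let $A$ be the $\CO_B$-algebra of functions on $E$ generated by the $\tau_i:=d[t_i]$. It does not depend on the basis, because $d[t+t']=d[t]*d[t']$. We have $\wp(\tau_i)=0$, and $A$ is free on the $\tau^\alpha$, $\alpha\in\{0,\dots,p-1\}^n$. Translation by $e_i$ sends $\tau_i$ to $\tau_i*d=\zeta\tau_i+d$ and fixes the other $\tau_j$.

\begin{defin}
For a monomial $m$, let $L_E(m)$ be the vector bundle over $B$ with module of sections $\CO_B+mA$, on which $E$ acts by translation. A {\it model} for $E$, with base $B$ and parameter $d$, is a product
$$
\mL=L_E(m_1)\times_B\dots\times_BL_E(m_r),\qquad r\geq1.
$$
\end{defin}

We write a section of $L_E(m)$ as $w_0+m\sum_{\alpha\ne0}w_\alpha\tau^\alpha$ and use the $w_\alpha$ as coordinates. Let $1_i$ be the $i$-th unit multi-index, and put $w_\alpha=0$ if some entry of $\alpha$ is $\geq p$. The operators $\delta_i:=(e_i-1)/d$ satisfy
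\begin{align}
\delta_iw_\alpha&=\mu[\alpha_i]\,w_\alpha+\zeta^{\alpha_i}\sum_{a\geq1}\binom{\alpha_i+a}{a}d^{a-1}w_{\alpha+a1_i}\qquad(\alpha\neq0),\label{d1}\\
\delta_iw_0&=m\sum_{a\geq1}d^{a-1}w_{a1_i},\label{d2}\\
\delta_i(gh)&=\delta_i(g)h+g\,\delta_i(h)+d\,\delta_i(g)\delta_i(h).\label{d3}
\end{align}
In particular they preserve $\CO_\mL$. The {\it operator algebra} of the model is $\CD:=\CO_\mL[\delta_1,\dots,\delta_n]$. Its elements are sums of terms $g\delta^\beta$ with $g\in\CO_\mL$. Neither $\mL$ nor $\CD$ depends on the basis of $E$, and neither changes if $d$ and the $m_l$ are multiplied by units.

Put $C:=\langle e_1,\dots,e_j\rangle$ and $E':=\langle e_{j+1},\dots,e_n\rangle$. Expanding in the variables $\tau_1,\dots,\tau_j$ gives an $E'$-equivariant isomorphism
\begin{equation}\label{restr}
L_E(m)\simeq L_{E'}(m)\times_B L_{E'}(1)^{p^j-1}.
\end{equation}
Thus a model for $E$ is also a model for any subgroup.

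Now let $W$ be any scheme with an action of $E$ and a family $u$ of invariant functions. We view $\CO_W$ as a sheaf on $W/E$. Let $\CD\subseteq\End_{\CO_{W/E}}(\CO_W)$ be a coherent subalgebra containing $\CO_W$. For a geometric point $x$ of $W/E$, let $S_x$ be the strict henselisation of $W/E$ at $x$, and put $\CO_x:=\CO_W\otimes S_x$ and $\CD_x:=\CD\otimes S_x$.

Suppose that a ring $O$ is finite and free over a subring $O'$, and that $\CD'\supseteq O'$ is a ring of additive endomorphisms of $O'$. We write $\Mat(\CD')$ for the ring of additive endomorphisms of $O$ whose matrix in an $O'$-basis has its entries in $\CD'$. This does not depend on the basis.

\begin{defin}
A {\it chart} of $(W,\CD)$ at $x$ consists of a subgroup $C\subseteq E$, a model $\mL$ for $E/C$, a geometric point $y$ of $\mL/(E/C)$, and an equivariant isomorphism of $R[u]$-algebras $\CO_x^C\simeq\CO_y$, such that $\CO_x$ is free of rank $|C|$ over $\CO_y$ and $\CD_x=\Mat(\CD_y)$. The {\it rank} of the chart is $\dim_{\mF_p}E/C$.
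\end{defin}

Charts can be composed: a chart of $\mL$ at $y$ gives a new chart of $W$ at $x$.

\begin{lemma}\label{morita}
Let $E=C\times E'$ be decomposed as above.

{\rm (1)} Let $E$ act on a semi-local ring $O$, let $d$ be an invariant non-zero-divisor, and suppose that the $\delta_i$ preserve $O$. If $O$ is finite and free over $O^C$ and $O[\delta_1,\dots,\delta_j]=\End_{O^C}(O)$, then
$$O[\delta_1,\dots,\delta_n]=\Mat(O^C[\delta_{j+1},\dots,\delta_n]).$$

{\rm (2)} Let $z$ be a geometric point of $W$ over $x$, with stabiliser $E'$. Then $\CO_x^C\simeq\CO^{\rm sh}_{W,z}$, the ring $\CO_x$ is free of rank $|C|$ over it, and $\CO_x[E]=\Mat(\CO^{\rm sh}_{W,z}[E'])$.
\end{lemma}
\begin{proof}
The left-hand side in (1) contains the matrix units. So it is the ring of all matrices over the ring of entries of its first columns. Take a basis whose first element is $1$. These entries are then the maps $\ell\circ\phi|_{O^C}$, where $\ell:O\to O^C$ is $O^C$-linear and $\phi$ is a sum of terms $g\delta^\beta$. Such a term contributes $0$ if it involves one of $\delta_1,\dots,\delta_j$, and $\ell(g)\delta^\beta$ otherwise. This proves (1). In (2), $\CO_x$ is a product of copies of $\CO^{\rm sh}_{W,z}$ permuted simply transitively by $C$, so (1) applies with $d=1$.
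\end{proof}

\begin{prop}\label{slice}
Let $\mL$ be a model for $E\simeq(\mZ/p)^n$ and let $z:\Spec\kappa\to\mL$ be a geometric point. Suppose that $\mu(z)=0$ and that $(\delta_ig)(z)\neq0$ for some $i$ and some function $g$. Then $\mL$ has a chart of rank $<n$ at the image of $z$. Its base is \'etale over $B$, its parameter is $d$, and its monomials are among $1,\ d^{p-1},\ m_1,\dots,m_r$.
\end{prop}
\begin{proof}
If $d(z)\ne0$, then $\CD=\CO_\mL[E]$ near $z$, and the stabiliser of $z$ is a proper subgroup of $E$. We conclude by Lemma \ref{morita} (2) and \eqref{restr}.

Suppose that $d(z)=0$. Then $\kappa$ has characteristic $p$, and $E$ acts trivially on the fibre of $\mL\to B$ through $z$. Shrinking $B$, we may assume that each $m_l$ either equals $1$ or vanishes at $z$.

{\it Step 1: the subgroup.} Let $g_l:=\sum_\alpha w_{l,\alpha}(z)\tau^\alpha\in\kappa[\tau]$ be formed from the coordinates of $z$ in the $l$-th factor, and put $\partial_i:=\partial/\partial\tau_i$. By \eqref{d1}--\eqref{d3}, $\delta_i$ induces a derivation on the fibre. Its value at $z$ is the tangent vector $(\partial_ig_l)_l$, where the constant term of $\partial_ig_l$ is discarded if $m_l(z)=0$. Let $\mathfrak s$ be the space of those $D\in\bigoplus_i\kappa\partial_i$ such that every $Dg_l$ is constant, and is zero when $m_l=1$. By hypothesis $\mathfrak s$ is a proper subspace. After renumbering, $\partial_1,\dots,\partial_j$ span a complement to $\mathfrak s$, with $j\geq1$. Let $E=C\times E'$ be the corresponding decomposition and put $\tau':=(\tau_{j+1},\dots,\tau_n)$.

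By \eqref{restr}, $\mL$ has a factor $L_{E'}(1)$ for each pair $(l,\alpha)$, with $\alpha\in\{0,\dots,p-1\}^j$, such that $\alpha\ne0$ or $m_l=1$. To such a pair we attach the linear form
$$
D\longmapsto\text{coefficient of }\tau_1^{\alpha_1}\cdots\tau_j^{\alpha_j}\text{ in }(Dg_l)|_{\tau'=0}
$$
on $\kappa\partial_1\oplus\dots\oplus\kappa\partial_j$. We claim that these forms have no common zero $D\neq0$.

Let $D$ be a common zero and put $h_l:=Dg_l-(Dg_l)(0)$. Then $h_l$ vanishes on $\tau'=0$, and $(Dg_l)(0)=0$ when $m_l=1$. Also $\mathfrak s$ kills $h_l$, because $\mathfrak sg_l\subseteq\kappa$. Modulo $\mathfrak s$, every $\partial_i$ is a combination of $\partial_1,\dots,\partial_j$. Hence all the derivatives $\partial^\beta h_l$ vanish at $0$. Since $h_l$ has degree $<p$ in each variable, $h_l=0$. Thus $D\in\mathfrak s$, so $D=0$, as claimed.

Choose $j$ pairs whose linear forms are independent, and let $c:\mL\to L_{E'}(1)^j$ be the projection onto the corresponding factors.

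{\it Step 2: the slice.} Let $A'\subseteq A$ be the algebra generated by $\tau'$. Let $G\subseteq L_{E'}(1)^j$ be the open subscheme of tuples $(\gamma_1,\dots,\gamma_j)$ of sections of $A'$ such that the $1+\mu\gamma_i$ are invertible. It is a smooth group scheme over $B$ under $*$. The substitution $\tau_i\mapsto\tau_i*\gamma_i$ $(i\leq j)$ is an $A'$-linear automorphism of the module of polynomials over $A'$ of degree $<p$ in each of $\tau_1,\dots,\tau_j$. This module is $A$, and the substitution fixes $1$, so it preserves $\CO_B+mA$. Thus $G$ acts on $\mL$. The action map is $E'$-equivariant, and $e_i\in C$ acts as the constant element $(0,\dots,d,\dots,0)$ of $G$.

The map $\gamma\mapsto c(\gamma z)$ is given by $j$ polynomials in $\gamma_1,\dots,\gamma_j$ over the local Artin ring $A'\otimes\kappa=\kappa[\tau']/(\tau_{j+1}^p,\dots,\tau_n^p)$. Modulo $\tau'$, we get a polynomial map $\kappa^j\to\kappa^j$, whose Jacobian at $0$ is invertible by the choice of $c$. The image of its \'etale locus is open and non-empty, so it contains a point $a$ with coordinates algebraic over $\mF_p$. After an \'etale base change on $B$, we lift $a$ to $\CO(B)^j$. By Hensel's lemma there is a point $\gamma\in G(\kappa)$ with $c(\gamma z)=a$, at which the Jacobian is invertible.

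We view $a$ as a tuple of constant functions on $E'$. Then $\Sigma:=c^{-1}(a)$ is $E'$-equivariantly isomorphic to the product of the remaining factors of $\mL$. The action map
$$
G\times_B\Sigma\to\mL
$$
is isomorphic to the projection $\{(\gamma',z'):c(\gamma'z')=a\}\to\mL$. By the Jacobian criterion it is \'etale at $(\gamma^{-1},\gamma z)$. It is $E$-equivariant, if $E'$ acts diagonally and $C$ acts by translation on $G$. Since the points concerned are fixed by $E$, we may replace $\mL$ by $G\times_B\Sigma$.

{\it Step 3: the quotient.} Write the universal point of $G$ as $\gamma_i=\theta_i*\xi_i$, where $\theta_i=\gamma_i(0)$ and $\xi_i$ has no constant term. The group $C$ fixes the $\xi_i$, and $e_i$ sends $\theta_i$ to $\zeta\theta_i+d$. Put $\eta_i:=\wp(\theta_i)$. The ring $\CO(G)$ is free, with basis the $\theta^\beta$ for $\beta\in\{0,\dots,p-1\}^j$, over the regular subring generated over $\CO(B)$ by the $\eta_i$, the $(1+\mu^p\eta_i)^{-1}$ and the regular functions of the $\xi_i$. This subring is $C$-invariant and normal, and the degree is $|C|$, so it equals $\CO(G)^C$.

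By \eqref{wp1} we have
$$
\wp(\gamma_i)=\eta_i+(1+\mu^p\eta_i)\,\wp(\xi_i).
$$
Modulo $d^{p-1}$ we have $p=0$ and $\tau_k^p=0$ for all $k$, so that $\wp(\xi_i)\equiv\xi_i^p\equiv0$ by \eqref{wp2}. Therefore $\gamma\mapsto(\wp(\gamma_i))_i$ defines a morphism
$$
G/C\to L_{E'}(d^{p-1})^j.
$$
It is $E'$-equivariant, because $E'$ acts on $A'$ by ring automorphisms. In coordinates it sends $(\eta_i,\xi_i)$ to $(\eta_i,(1+\mu^p\eta_i)\wp(\xi_i)/d^{p-1})$. By \eqref{wp2}, the derivative of the second component with respect to $\xi_i$ is multiplication by the unit $\varepsilon(1+\mu^p\eta_i)(1+\mu\xi_i)^{p-1}$ on the augmentation ideal of $A'$. So the morphism is \'etale. Hence $(G\times_B\Sigma)/C$ is equivariantly \'etale over $L_{E'}(d^{p-1})^j\times_B\Sigma$, which is a model for $E'$.

{\it Step 4: the operators.} Let $O$ be the strict henselisation of $G\times_B\Sigma$ at our point. Modulo $(d,\mu)$, the operator $\delta_i$ $(i\leq j)$ acts on the $\theta^\beta$ as $\partial/\partial\theta_i$. So the matrix $(\delta^\alpha\theta^\beta)$, with $\alpha,\beta\in\{0,\dots,p-1\}^j$, is triangular modulo $(d,\mu)$ with diagonal entries $\alpha!$. It is therefore invertible, which means that these $\delta^\alpha$ form a basis of the $O$-module $\End_{O^C}(O)$. We conclude by Lemma \ref{morita} (1).
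\end{proof}

\section{The weighted blow-up of a model}\label{secblow}

Let $(W,\CD)$ be as in section \ref{secmod}. Given a two-sided ideal $\CK\subseteq\CD$ and an invariant function $\mu$, we define
\begin{equation}\label{centre}
\begin{gathered}
I_1:=\CK\CO_W+\mu\CO_W,\qquad \CJ:=\{\phi\in\CD:\phi(\CO_W)\subseteq I_1\},\\
I_{k+1}:=\CJ I_k+\sum_{a=1}^{k}I_aI_{k+1-a}.
\end{gathered}
\end{equation}
Here $\CK\CO_W$ and $\CJ I_k$ denote the ideals of $\CO_W$ spanned by the values of the operators.

\begin{prop}\label{blow}
Let $\mL$ be a model, and suppose that $(p-1)!$ is invertible on $B$. Apply \eqref{centre} with $\mu=\lambda/d$ and with $\CK$ the ideal generated by the commutators in $\CD$.
\begin{itemize}
\item[\rm (1)] The Rees algebra $\CR$ is generated over $\CO_B[v]$ by $\mu/v$ and, for each factor $L_E(m)$, by
$$
w_0,\qquad w_\alpha/v^{|\alpha|-1},\qquad mw_\alpha/v^{|\alpha|}\qquad(\alpha\ne0).
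$$
\item[\rm (2)] Append $v$ to the family $u$. Let $\mL'$ and $B'$ be obtained from $\mL^+$ and $B\times\mA^1$ by the same sequence of moves. Suppose that $v$ is locally comparable on $B'$ with $\mu$ and with each $m_l$. Then, locally on $B'$, $\mL'$ is an $E$-stable open subscheme of a model with parameter $dv$. The base of this model is open in $B'$, and its monomials are, up to units, $m_l/v$ or $1$. Its operator algebra is generated by $\CO_{\mL'}$, $\CD$ and $v^{-1}\CJ$.
\item[\rm (3)] At each geometric point of $\mL'$, either $\mu/v$ or some function $(\delta_i/v)(g)$ is non-zero.
\end{itemize}
\end{prop}
\begin{proof}
We start with (1). We have $[\delta_i,g]=\delta_i(g)e_i$, and $e_i$ is invertible in $\CD$. So $I_1$ is generated by $\mu$ and the $\delta_i(g)$, and
\begin{equation}\label{J}
\CJ=I_1+\sum_i\CD\delta_i.
\end{equation}
Let $P_0$ be the $\CO_B$-module spanned by all the coordinates. For $k\geq1$, let $P_k$ be spanned, over all factors, by the $w_\alpha$ with $|\alpha|\geq k+1$ and the $mw_\alpha$ with $|\alpha|\geq k$. Then
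\begin{equation}\label{P}
\delta_iP_k\subseteq\mu P_k+P_{k+1},\qquad P_{k+1}\subseteq\mu P_k+\sum_i\delta_iP_k.
\end{equation}
The first inclusion is immediate from \eqref{d1} and \eqref{d2}. The second follows from the same formulae by descending induction on $|\alpha|$, because the coefficient $\zeta^{\alpha_i}(\alpha_i+1)$ of $w_{\alpha+1_i}$ in \eqref{d1} is a unit when $\alpha_i+1<p$.

Let $F_\bullet$ be the smallest multiplicative filtration by ideals with $\mu\in F_1$ and $P_k\subseteq F_k$. By \eqref{d3} and the first inclusion in \eqref{P}, $\delta_iF_k\subseteq F_{k+1}$ for all $k\geq 0$. By \eqref{J} and induction, $I_k\subseteq F_k$. The second inclusion gives $P_k\subseteq I_k$, again by induction. So $I_k=F_k$, which is (1).

Proof of (2). By construction, $\mL'$ is open in the spectrum of the $\CO_{B'}$-algebra generated by the elements listed in (1). Adjoining $\mu/v$ does nothing if $v$ divides $\mu$, and inverts $v/\mu$ if $\mu$ divides $v$. In either case we get an open subset of $B'$ on which $dv$ divides $\lambda$. The algebra $A$ for the parameter $dv$ has basis $v^{|\alpha|}\tau^\alpha$.

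Consider a factor $L_E(m)$. If $v$ divides $m$, the generators $mw_\alpha/v^{|\alpha|}$ are redundant. The others are the coordinates dual to the basis $1,(m/v)v^{|\alpha|}\tau^\alpha$, so we get $L_E(m/v)$ with parameter $dv$. If $m$ divides $v$, the generators $w_\alpha/v^{|\alpha|-1}$ are redundant. The others are dual to the basis $1,v^{|\alpha|}\tau^\alpha$, so we get $L_E(1)$ with parameter $dv$. The statement on operators follows from \eqref{J}, since $v^{-1}I_1\subseteq\CR$.

Proof of (3). The closed set removed from $\Spec\CR$ is defined by $\mu/v$ and the $P_kv^{-k}$, $k\geq1$. By the second inclusion in \eqref{P}, these lie in the ideal generated by $\mu/v$ and the $(\delta_i/v)(\CR)$.
\end{proof}

\section{Lowering the rank of the charts}\label{secglob}

From now on $Z$ is as in Theorem \ref{main}.

\begin{defin}
A {\it stage of level $n$} consists of the following data.
\begin{itemize}
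\item[(a)] A reduced $E$-equivariant $Z$-scheme $W$ with a commuting action of a torus $T$ over $Z$. We require that $W$ be stable, and that the preimage of $Z^\circ$ be dense and be a $T$-torsor over $Z^\circ$.
\item[(b)] A family $u$ of homogeneous $E$-invariant functions, at most one of which vanishes at any point over $Z^\circ$, and a monomial $d$ which divides $\lambda$ and is invertible over $Z^\circ$. We put $\mu:=\lambda/d$.
\item[(c)] A $T$-stable coherent algebra of operators $\CD\supseteq\CO_W[E]$, equal to $\CO_W[E]$ where $d$ is invertible.
\item[(d)] A finite set $\CM$ of monomials.
\end{itemize}
We require that at every geometric point $x$ of $W/E$ there be a chart with parameter $d$, whose rank is $\leq n$ if $\mu(x)=0$. On the base of this chart the $m_l$, and also $\mu$ if $\lambda\neq0$, must be unit multiples of elements of $\CM$. If $p=0$ in $R$, we also require that the bases be \'etale over $\mA^N_R$ and that all the $u_i$ be invertible over $Z^\circ$.
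\end{defin}

\begin{lemma}\label{start}
There is a stage of level $\dim_{\mF_p}E$.
\end{lemma}
\begin{proof}
Let $z$ be a geometric point of $Z$. By (F), the relative cotangent space at $z$ is free over $\kappa[E_z]$, of some rank $r\geq1$. The bases of this module form a non-empty open set in the space of $r$-tuples. So there is a basis made of linear combinations of differentials of functions, with coefficients algebraic over the prime field. After an \'etale extension of $R$ we may lift these coefficients, and the basis becomes ${\rm d}f_1,\dots,{\rm d}f_r$. The translates of the $f_i$ define an $E_z$-equivariant morphism from a neighbourhood of $z$ to $(\mA^r)^{E_z}$, which is \'etale at $z$. The target is the model $L_{E_z}(1)^r$ with parameter $1$. By Lemma \ref{morita} (2), $(Z,\CO_Z[E])$ has charts everywhere.

If $p=0$ in $R$, take $W=Z$ and the empty family $u$. Otherwise let $\mathfrak d$ be the radical of $pR$, and let $W$ be the Rees construction for the powers of $\mathfrak d\CO_Z$. This is a $\mG_m$-torsor over $Z$, on which the new variable $u_1$ generates $\mathfrak d$. Locally, $\lambda$ is a unit times one of finitely many powers of $u_1$. In both cases take $d=1$ and $\CD=\CO_W[E]$.
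\end{proof}

To define the centres without choosing charts, we use the standard polynomial
$$
{\rm St}_{2s}(X_1,\dots,X_{2s}):=\sum_{\sigma\in\mathfrak S_{2s}}{\rm sgn}(\sigma)X_{\sigma(1)}\cdots X_{\sigma(2s)}.
$$

\begin{lemma}\label{PI}
Let $Q$ be a ring and let $\CK$ be the two-sided ideal of $\Mat_h(Q)$ generated by the values of ${\rm St}_{2s}$. If $h>s$, then $\CK$ is the unit ideal. If $h=s$, then $\CK=\Mat_s(\CK_Q)$, where $\CK_Q$ is the ideal generated by the commutators in $Q$.
\end{lemma}
\begin{proof}
Let $X_{ab}$ be the matrix units. If $h>s$, then
$${\rm St}_{2s}(X_{11},X_{12},X_{22},\dots,X_{ss},X_{s,s+1})=X_{1,s+1}.$$
If $h=s$, then for $f,g\in Q$ we have
$${\rm St}_{2s}(fX_{11},gX_{11},X_{12},X_{22},\dots,X_{s-1,s},X_{ss})=(fg-gf)X_{1s},$$
so $\CK\supseteq\Mat_s(\CK_Q)$. The other inclusion is the theorem of Amitsur and Levitzki \cite{AL}, which says that ${\rm St}_{2s}$ vanishes on $s\times s$ matrices over a commutative ring.
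\end{proof}

\begin{prop}\label{lower}
If there is a stage of level $n\geq1$, then there is a stage of level $n-1$.
\end{prop}
\begin{proof}
We may assume that $p^n\leq|E|$. Put $s:=|E|/p^n$ and let $\CK\subseteq\CD$ be generated by the values of ${\rm St}_{2s}$. As ${\rm St}_{2s}$ is multilinear, the formation of $\CK$ commutes with the passage to $S_x$. Define $I_k$ and $\CJ$ by \eqref{centre}. They are stable under $E$ and $T$. Consider a chart $\CO_x^C\simeq\CO_y$ as in the definition of a stage. There are two cases.

(i) We have $\mu(x)\neq0$, or the rank is $<n$. In the latter case $|C|>s$. By Lemma \ref{PI}, $I_1$ is then the unit ideal at $x$.

(ii) We have $\mu(x)=0$ and the rank is $n$. The residue characteristic is then $p$, so we may assume that $(p-1)!$ is invertible on the base. By Lemma \ref{PI}, $\CK_x$ consists of the matrices over the commutator ideal of $\CD_y$. It follows that $I_1\CO_x$ is the extension of the ideal $I_1$ of the model, and then that $\CJ_x=\Mat(\CJ_y)$. By induction, each $I_k\CO_x$ is the extension of the ideal $I_k$ of Proposition \ref{blow}.

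In particular the Rees algebra of $I_\bullet$ is generated in bounded degree. Form $W^+$ and append $v$ to $u$. By Lemma \ref{moves}, there is a sequence of moves which makes $v$ locally comparable with every element of $\CM$. Call the result $W'$, and put $d':=dv$. Operators extend coefficientwise to Laurent polynomials in the new variables. Let $\CD'$ be generated by $\CO_{W'}$, $\CD$ and $v^{-1}\CJ$.

Fix $x$ and a chart at $x$. Let $\mL'$ be obtained by the same moves from $\mL\times\mG_m$ in case (i) and from $\mL^+$ in case (ii). Rees constructions commute with flat base change, so
$$
W'\times_{W/E}\Spec S_x=\mL'\times_\mL\Spec\CO_x.
$$
This scheme is finite and free over $\mL'\times_\mL\Spec\CO_y$, with the same basis as $\CO_x$ over $\CO_y$. The latter scheme is its quotient by $C$. Indeed, this holds after inverting the new variables, which are non-zero-divisors, and we may choose a basis containing $1$.

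In this basis, $\CD'$ is the ring of matrices over the algebra generated by $\CO_{\mL'}$, $\CD_y$ and $v^{-1}\CJ_y$. This is the operator algebra of the model containing $\mL'$. In case (ii) this is Proposition \ref{blow} (2), and in case (i) it holds because $v$ is a unit. So $\CD'$ preserves $\CO_{W'}$, and $(W',\CD')$ has a chart with parameter $d'$ at each point $x'$ over $x$.

Suppose that $\mu'=\mu/v$ vanishes at $x'$. In case (i), the rank of the chart is already $<n$. In case (ii), Proposition \ref{blow} (3) shows that Proposition \ref{slice} applies, and by composition we obtain a chart of rank $<n$.

The monomials which occur are $1$, $d'^{\,p-1}$, and the $m$ and $m/v$ with $m\in\CM$. Where $m/v$ is regular, it is a unit times the monomial obtained by deleting its negative exponents. So a finite set $\CM'$ suffices.

Over $Z^\circ$, the algebra $\CD=\CO_W[E]$ is locally a matrix algebra of size $|E|>s$. So $I_1$ is the unit ideal there, and by (b) so are the ideals defining the moves. Together with Lemmas \ref{stable} and \ref{moves} (1), this gives the remaining conditions for a stage.
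\end{proof}

\section{Resolution of the quotient}\label{secend}

By Lemma \ref{start} and Proposition \ref{lower}, there is a stage $W$ of level $0$. Put $V:=W/E$ and $\ol V:=\ol W/E$. The morphism $\ol V\to Z/E$ is projective and birational, and is an isomorphism over $Z^\circ/E$. The morphism $V\to\ol V$ is affine, with $\CO_{\ol V}$ as its part of degree $0$. The scheme $V$ is normal, because each $S_x$ is the ring of invariants of a regular ring.

\begin{proof}[Proof of Theorem \ref{main} (2)]
Here $\mu=0$, so every point has a chart of rank $0$. A model for the trivial group is an affine space over its base. Hence $u:V\to\mA^N_R$ is smooth. Taking norms of homogeneous units shows that, locally on $\ol V$, the degrees of the homogeneous units on $V$ have finite index. So $[V/T]$ is a smooth stack over $R$ with finite inertia, diagonalisable stabilisers and coarse space $\ol V$. The $u_i$ define a relative simple normal crossings divisor $D$ on it.

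The locus in $W$ where all the $u_i$ are invertible is open in $Z\times T$. On it we have $\CO_W[E]=\CD=\End_{\CO_V}(\CO_W)$, so $E$ acts freely. This locus is therefore the preimage of $Z^\circ$, and the complement of $D$ is $Z^\circ/E$. Now apply Theorem \ref{known} (4).
\end{proof}

Suppose now that $p\ne0$ in $R$, so that $\zeta\neq1$. Let $\widehat E:=\Hom(E,\langle\zeta\rangle)$. For $\chi\in\widehat E$, let $\CL_\chi$ be the double dual of the $\chi$-eigensheaf of $\CO_W$. It is a $T$-equivariant reflexive sheaf of rank one on $V$. Following the usual construction of Cox rings, put
$$
U:=\Spec_V\bigoplus_{a\in\mZ^{\widehat E}}\Big(\bigotimes_\chi\CL_\chi^{\otimes a_\chi}\Big)^{\vee\vee}.
$$

\begin{lemma}\label{cox}
The scheme $U$ is of finite type over $V$, and the family $u$ is transversal on $U$.
\end{lemma}
\begin{proof}
We work over $S_x$. Take a chart at $x$, and put $O:=\CO_y$ and $\Lambda:=\Hom(E/C,\langle\zeta\rangle)$. Either $\Lambda=0$ or $\mu$ is a unit. In the second case $1+\mu\tau_i=\zeta^{t_i}$, so the characters in $\Lambda$ form a basis of $A$. The module $\CO_B+mA$ then has the basis formed by $1$ and the $m\chi$, $\chi\neq1$. So the model is an affine space with coordinates which are eigenvectors, each character occurring $r$ times.

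In both cases $O$ is a regular $\Lambda$-graded ring with $O_0=S_x$, and $u$ is transversal on it. The diagonalisable group $H$ dual to $\Lambda$ acts freely wherever at most one coordinate vanishes, unless $|\Lambda|=2$ and $r=1$. In that exceptional case the quotient of the model is again an affine space, and we replace $(O,\Lambda)$ by $(S_x,0)$. So we may assume that $\Spec O\to\Spec S_x$ is an $H$-torsor outside codimension two.

Reflexive $S_x$-modules of rank one then correspond to graded invertible $O$-modules. These are free on a homogeneous generator, because $O_0$ is local. Hence $\CL_\chi\otimes S_x\simeq O_{\psi(\chi)}$ for some $\psi(\chi)\in\Lambda$, and we can take $\psi(\chi)=\chi$ for $\chi\in\Lambda$. The induced map $\psi:\mZ^{\widehat E}\to\Lambda$ is surjective, so it embeds $H$ in $\mG_m^{\widehat E}$. We find that
$$
U\times_V\Spec S_x=\Spec\bigoplus_aO_{\psi(a)}=(\Spec O\times\mG_m^{\widehat E})/H,
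$$
where $H$ acts freely. Transversality descends along this faithfully flat quotient. Finally, the reflexive $p$-th powers of the $\CL_\chi$ are invertible, so $U$ is of finite type over $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
By (2), we may assume that $p\neq0$ in $R$. The torus $T\times\mG_m^{\widehat E}$ acts on $U$ with quotient $\ol V$, and $U\to\ol V$ is a torsor over $Z^\circ/E$. By Lemma \ref{cox} and Theorem \ref{known} (1), there is a projective birational morphism $Y_1\to\ol V$ with $Y_1$ log regular. It is an isomorphism over $Z^\circ/E$, where the log structure has rank $\leq1$ by condition (b). We conclude by Theorem \ref{known} (3).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
It remains to treat the case where $R$ does not contain $\zeta$. Let $R'$ be the integral closure of $R$ in ${\rm Frac}(R)(\zeta)$, and let $\Delta$ be the Galois group. The order of $\Delta$ divides $p-1$, and $R'[1/p]$ is \'etale over $R[1/p]$. We have $(Z_{R'}/E)/\Delta=Z/E$.

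Carry out the above construction for $Z_{R'}$. It is $\Delta$-equivariant. Indeed, the ideals $\mathfrak d$ and $(\lambda)$ are $\Delta$-stable, the $u_i$ are invariant, and the ideals \eqref{centre} depend only on $\CD$ and on the ideal $(\mu)$. Furthermore, $\Delta$ permutes the $\CL_\chi$, and the modification in Theorem \ref{known} (1) is canonical.

So $\Delta$ acts on the log regular scheme $Y_1$. The action is generically free, and its inertia groups are trivial outside residue characteristic $p$, where their order is prime to $p$. By Theorem \ref{known} (2), there is an equivariant projective modification $Y_2\to Y_1$ such that $Y_2/\Delta$ is log regular. The morphism $Y_2/\Delta\to Z/E$ is projective and birational, and Theorem \ref{known} (3) gives the required resolution.
\end{proof}

\end{document}
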